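\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{lemA}{Lemma A}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\im{{\mathsf{Im}}\,}
\def\re{{\mathsf{Re}}\,}
\def\tr{{\rm tr}\,}
\def\Op{{\rm Op}}
\def\WF{{\rm WF}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\cQ{{\mathcal Q}}
\def\lr#1{\langle #1\rangle}

\begin{document}
\title[Effectively hyperbolic systems]{Cauchy problem for effectively hyperbolic symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of any order and size whose principal symbol $p$ is Hermitian and such that $(pv,v)$ is hyperbolic for every $v\ne0$. We define effective hyperbolicity for them and prove that it implies $C^\infty$ well-posedness for all lower order terms. The multiplicities are arbitrary, Jordan blocks are allowed, and the characteristic set need not be smooth. At uniformly degenerate points the condition says that the scalar symbols $\tr(Se)$ are effectively hyperbolic, where $e$ is the reduced symbol and $S$ is any density matrix. For uniformly degenerate systems $D_t^2-A$ it is necessary and sufficient for a stable form of strong hyperbolicity. We also show that a direct sum of two strongly hyperbolic operators need not be strongly hyperbolic.
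\end{abstract}
\maketitle

\section{Introduction}
Let
\[
P=\sum_{|\alpha|\le m}A_\alpha(x)D^\alpha,\qquad x=(t,x')\in\R^{1+n},\quad D=-i\pa,
\]
be a system with smooth $N\times N$ coefficients and principal symbol $p(x,\xi)$, $\xi=(\tau,\xi')$. We assume throughout that, outside a compact set, the coefficients of order $m$ are constant and the others vanish (see Remark \ref{rem:loc}). For a matrix $B$ we write $B_v=(Bv,v)$. We put $\nu_0=(1,0,\dots,0)$.

\begin{defn}
The Cauchy problem for $P$ is well posed if
\begin{itemize}
\item[\rm(i)] for every $f\in C_0^\infty$ the equation $Pu=f$ has a solution $u\in C^\infty$ vanishing for large negative $t$;
\item[\rm(ii)] whenever $u\in C^\infty$ vanishes for large negative $t$ and $Pu=0$ in $t<s$, we have $u=0$ in $t<s$.
\end{itemize}
The symbol $p$ is strongly hyperbolic if this holds for every $P$ with principal symbol $p$.
\end{defn}

For a single equation strong hyperbolicity is well understood. Ivrii and Petkov \cite{IP} showed that it forces the fundamental matrix $F_p=dH_p$ to have non-zero real eigenvalues at the critical points of $p$. This property is called effective hyperbolicity, and Ivrii's conjecture asserts that it is also sufficient. In open sets, where the roots are then at most double, this is a theorem of Iwasaki \cite{Iw} and Nishitani \cite{N1}; see also \cite{Me}. Triple roots on the initial plane were treated under extra hypotheses by Bernardi, Bove and Petkov \cite{BBP} and by Nishitani and Petkov \cite{NP}, and in general by Nishitani \cite{N4}.

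For systems no such criterion is known. Symmetric first order systems are strongly hyperbolic by the theorem of Friedrichs \cite{Fr}. So are first order systems with an effectively hyperbolic determinant, and for double roots there is a partial converse (see \cite{N2}). Without a regular positive symmetrizer, the results on higher multiplicities that we know of assume that the multiple characteristics form a manifold \cite{BB,MN,N3}. In this paper we study the following class.

\begin{defn}
The symbol $p$ is symmetric hyperbolic if it is Hermitian, $p(x,\nu_0)>0$, and for every unit vector $v\in\C^N$ and all real $(x,\xi')$ the polynomial $\tau\mapsto p_v(x,\tau,\xi')$ has only real roots $\tau_1(v)\le\dots\le\tau_m(v)$.
\end{defn}

These are the weakly hyperbolic pencils of \cite[\S31]{Ma}. For $N=1$ we obtain all hyperbolic symbols, and for $m=1$ the systems of Friedrichs. The class also contains
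\begin{equation}\label{eq:wave}
p=\tau^2I-A(x,\xi'),\qquad A=A^*\ge0,
\end{equation}
and hence elastodynamics under the non-strict Legendre--Hadamard condition. Where $\dim\ker A=k$, the first order reduction of \eqref{eq:wave} has $k$ Jordan blocks, and its symmetrizer ${\rm diag}(I,A)$ is only non-negative. One thus meets the obstacle faced in \cite{NP}: the Fefferman--Phong inequality is false for matrices \cite{Bru}.

The intervals $\Delta_j(x,\xi')=\{\tau_j(v):|v|=1\}$ are the \emph{spectral zones} of $p$. They may touch but cannot overlap. We call $\rho=(\bar x,\bar\tau,\bar\xi')$, $\bar\xi'\ne0$, a \emph{critical point} if $\bar\tau\in\Delta_j\cap\Delta_{j+1}$ for some $j$. Near $\rho$ we then put
\[
a=\max\Delta_j,\qquad b=\min\Delta_{j+1},\qquad g=b-a\ge0 .
\]
For \eqref{eq:wave} the gap $g$ is twice the square root of the least eigenvalue of $A$.

All roots of $\det p$ are real. Hence the first non-zero term of its Taylor series at a characteristic point $\rho$ is hyperbolic in the direction $\theta_0=\pa/\pa\tau=-H_t$ (see \cite{IP,H1}). Let $\Gamma_\rho\ni\theta_0$ be the open convex hyperbolicity cone of this term. The \emph{propagation cone} is
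\[
C_\rho=\{H_\varsigma:\ \varsigma\text{ is a linear form},\ \varsigma\ge0\text{ on }\Gamma_\rho\},\qquad H_\varsigma=\pa_\xi\varsigma\cdot\pa_x-\pa_x\varsigma\cdot\pa_\xi .
\]
We have $dt>0$ on $C_\rho\setminus0$. If $V$ is a cone, a Lipschitz curve $Z(t)$ in phase space, parametrized by the coordinate $t$, is \emph{$V$-causal} if $Z'(t)\in V$ almost everywhere.

\begin{defn}
A symmetric hyperbolic symbol is effectively hyperbolic if every critical point $\rho$ satisfies the following condition.

{\rm(G)} Only two zones meet at $\rho$. Moreover, there are a closed convex cone $V$ with $C_\rho\setminus0\subset{\rm int}\,V$, a neighborhood $U$ of $\rho$ and a constant $C$ such that every $V$-causal curve in $U$ satisfies
\[
{\rm meas}\,\{t:\ g(Z(t))\le\delta\}\le C\delta\qquad\text{for all }\delta>0 .
\]
\end{defn}

For $N=1$ this is the classical notion (Proposition \ref{prop:unif}). Our main result is the analogue of Ivrii's conjecture:
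\begin{quote}
\emph{Every effectively hyperbolic symmetric system is strongly hyperbolic} (Theorem \ref{thm:main}).
\end{quote}
Nothing is assumed about crossings inside a zone, about the dimension of $\ker p(\rho)$, or about the smoothness of the critical set. The theorem contains the $C^\infty$ form of the theorem of Friedrichs and, with a new proof, the theorem of Iwasaki and Nishitani.

The condition is sharp. We call a critical point uniform when, roughly, all roots that collapse there do so at comparable rates. At such a point (G) is a condition on finitely many derivatives of $p$, expressed by fundamental matrices (Proposition \ref{prop:unif}). Theorem \ref{thm:nec} is a converse of Ivrii--Petkov type. Together these results give a characterization:
\begin{quote}
\emph{A system \eqref{eq:wave} with uniform critical points is effectively hyperbolic if and only if $(\tau^2I-\kappa A)\otimes I_l$ is strongly hyperbolic for all $l$ and all $\kappa$ close to $1$} (Corollary \ref{cor:iff}).
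\end{quote}
One cannot test the components of a system separately: Example 2.2 gives two strongly hyperbolic operators whose direct sum is not strongly hyperbolic. We do not treat three zones meeting on an initial plane, and we do not claim that (G) is necessary at non-uniform points.

The proof of sufficiency rests on two ideas. First, we transform the equation by wave packets in all variables, time included, and use a \emph{scalar} multiplier. The energy estimate then becomes a pointwise inequality which is linear in the symbol. So it suffices to find one multiplier for all the scalar symbols $p_v$, and a separation argument in the plane provides it. No Fefferman--Phong inequality is needed. Second, the weight is defined as a supremum over causal curves, like a Lorentzian distance. It replaces the time functions of \cite{N1,KWN}. The wave packet calculus with weights is that of \cite{CF,Mar}, and separating multipliers go back to Leray and G\aa rding. For necessity we combine the scaling of \cite{IP} with the trace method of \cite{PR,CHL}. The use of high powers there is suggested by the theory of lacunas \cite{ABG}.

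Section 2 deals with the symbol. The multiplier and the weight are constructed in Section 3, and well-posedness is proved in Section 4. Section 5 contains the converse, and the Appendix a composition formula.

\section{Hyperbolic symbols with touching zones}
From now on $p$ is symmetric hyperbolic, and $Z=(x,\xi)$. The next lemma is classical \cite{Ma}.

\begin{lem}
We have $\max\Delta_j\le\min\Delta_{j+1}$.
\end{lem}
\begin{proof}
The numerical range of $p(x,\tau+i\ep,\xi')$, $\ep>0$, is convex and avoids $0$. Therefore the continuous function $\sum_k\arg(\tau+i\ep-\tau_k(v))$ has oscillation less than $\pi$ on the unit sphere. If $\tau_{j+1}(u)<\tau<\tau_j(v)$, its values at $u$ and $v$ differ by at least $2\pi-o(1)$ as $\ep\to0$, which is impossible.
\end{proof}

By Bronshtein's theorem \cite{Br}, the ordered roots of a monic real-rooted polynomial with smooth coefficients are locally Lipschitz. We apply it to $p_v$, with $v$ as a parameter, and to $\det p$. It follows that $a$ and $b$ are locally Lipschitz and that, for $|\xi|=1$,
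\begin{equation}\label{eq:lip}
|dp_v|\le C|\pa_\tau p_v|\quad\text{where }p_v=0 .
\end{equation}
It also follows that there is $c_0>0$ such that, for all $x$ and all characteristic $\rho$ with $|\xi|=1$,
\begin{equation}\label{eq:c0}
\{|\theta-\theta_0|\le c_0\}\subset\Gamma_\rho,\qquad p(x,\nu)>0\ \text{ for }|\nu-\nu_0|\le c_0 .
\end{equation}

Let $\rho$ be characteristic, $K=\ker p(\rho)$ and $k=\dim K$. Write $p$ in blocks with respect to $K\oplus K^\perp$. The \emph{reduced symbol} is
\[
e=p_{11}-p_{12}p_{22}^{-1}p_{21}=p_{11}+O(|Z-\rho|^2).
\]
Suppose that $\rho$ is not critical. Then $\bar\tau$ is a simple root, with a fixed index, of every $p_v$, $v\in K\setminus 0$. Hence $\pa_\tau e(\rho)$ is definite, and $\Gamma_\rho$ is the set where $\pa_\theta e(\rho)$ is definite with the same sign.

Suppose instead that exactly two zones meet at $\rho$. Replacing $p$ by $\pm p$, we may assume that near $\rho$ the inequality $p\le0$ holds exactly on the strip
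\[
\cG=\{a\le\tau\le b\}.
\]
Then $p_{22}<0$. Hence $e\ge p_{11}$, and $e\le0$ exactly on $\cG$. If $v\in K\setminus0$ and $\pa_\tau e_v(\rho)=0$, then $p_v$ has a double root and
\begin{equation}\label{eq:tt}
\pa_\tau^2e_v(\rho)\ge\pa_\tau^2p_v(\rho)>0 .
\end{equation}

\begin{lem}\label{lem:conv}
Assume {\rm(G)} at $\rho$. Let $\Gamma'$ be a closed convex cone with $\theta_0\in\Gamma'\subset\Gamma_\rho\cup\{0\}$. After $e$ is multiplied by an affine function equal to $1$ at $\rho$, the following holds near $\rho$ for all unit $\theta\in\Gamma'$:
\begin{itemize}
\item[\rm(i)] $\pa_\theta^2e\ge cI$;
\item[\rm(ii)] $\tau-a$ and $\tau-b$ increase in the direction $\theta$ at a rate between $c$ and $C$.
\end{itemize}
\end{lem}
\begin{proof}
Put $J=\pa_\tau e(\rho)$. Suppose that $J_u<0<J_v$ for some $u,v\in K$. Then $\tau_j(u)$ and $\tau_{j+1}(v)$ are simple roots, equal to $\bar\tau$ at $\rho$. Their difference is smooth and dominates $g\ge0$. Thus $g=O(|Z-\rho|^2)$, contrary to (G). So $\epsilon J\ge0$ for a sign $\epsilon$.

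There are unit vectors $u,v$ with $\tau_j(u)=\bar\tau=\tau_{j+1}(v)$ at $\rho$. They lie in $K$ because $p(\rho)\le0$, and $J_u\le0\le J_v$. Hence $K_0=\ker J\neq0$.

By \eqref{eq:lip}, $|\pa_\theta e_v(\rho)|\le C|\theta|\,\epsilon J_v$, so $\pa_\theta e(\rho)$ annihilates $K_0$. Let $e_0$ be the quadratic part of $e$ on $K_0$, and let $e_1$ be its linear part on $K\ominus K_0$. The off-diagonal blocks vanish to second order. The leading term of $\det e$ is therefore $\det e_0\det e_1$, which is not zero at $\theta_0$ by \eqref{eq:tt}. By connectedness, $e_0>0$ and $\epsilon e_1>0$ on $\Gamma_\rho$. Take a linear form $\ell>0$ on $\Gamma'\setminus0$ and multiply $e$ by $1+\epsilon\kappa\ell(Z-\rho)$. This adds $2\kappa\ell(\theta)\epsilon e_1(\theta)$ to $\pa^2_\theta e(\rho)$, and (i) follows for large $\kappa$.

Fix a small $s_0>0$. Testing on $K_0$ shows that $\rho\pm s_0\theta\notin\cG$. Since the unit vectors of $\Gamma'$ form a connected set, $\rho+s_0\theta$ lies above the strip and $\rho-s_0\theta$ below it. The same is true of $Z\pm s_0\theta$ for $Z$ near $\rho$. By (i), the segment between these points meets $\cG$ in an interval. So it runs below, inside and above $\cG$, in this order. Since $a$ and $b$ do not depend on $\tau$, we may translate in $\tau$, and we find that $\tau-a$ and $\tau-b$ are non-decreasing in the direction $\theta$. If we carry out the argument in a slightly larger cone, this applies to $\theta-c\theta_0$ as well, and (ii) follows.
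\end{proof}

\begin{defn}
A critical point $\rho$ is uniform if only two zones meet there, $\pa_\tau e(\rho)=0$, and near $\rho$ the roots of $\det p$ close to $\bar\tau$ lie in an interval of length at most $Cg$.
\end{defn}

Double characteristics of a scalar symbol are uniform. For \eqref{eq:wave}, uniformity means that the $k$ small eigenvalues of $A$ are comparable. This holds when $k=1$, and also when these eigenvalues are comparable to the squared distance from a manifold.

At a uniform point, \eqref{eq:lip} and \eqref{eq:tt} give $e(\rho+X)=q(X)+O(|X|^3)$, where $q$ is a matrix of quadratic forms and $q(\theta_0)>0$. For a density matrix $S$ on $K$, that is $S\ge0$ with $\tr S=1$, put $e^S=\tr(Se)$ and $q^S=\tr(Sq)$. The function $e^S$ is convex in $\tau$, non-positive on $\cG$, and positive outside the smallest interval containing the cluster of roots. So it has two roots near $\bar\tau$, which enclose $[a,b]$ and whose distance is comparable to $g$.

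Passing to the limit, we see that the forms $q^S$ are hyperbolic. For given $X$, the intervals between the roots of $s\mapsto q^S(X+s\theta_0)$ have a common point and comparable lengths. A double root of a hyperbolic quadratic form lies in its null space. Hence \emph{all the forms $q^S$ have the same null space}, which we denote by $\Lambda_\rho$. Moreover $\Gamma_\rho=\bigcap_S\Gamma(q^S)$, where $\Gamma(q^S)$ is the hyperbolicity cone of $q^S$.

\begin{prop}\label{prop:unif}
At a uniform critical point the following are equivalent:
\begin{itemize}
\item[\rm(a)] {\rm(G)} holds;
\item[\rm(b)] $C_\rho\cap\Lambda_\rho=\{0\}$;
\item[\rm(c)] for every density matrix $S$, the fundamental matrix of $e^S$ at $\rho$ has non-zero real eigenvalues.
\end{itemize}
\end{prop}
\begin{proof}
If $0\ne X\in C_\rho\cap\Lambda_\rho$, then $g(\rho+sX)=o(s)$ and (G) fails.

Assume (b). The function $\alpha=-\min_\tau\tr e$ is smooth and comparable to $g^2$. Its Hessian at $\rho$ is non-negative, and it vanishes at $X$ only if $X+s\theta_0\in\Lambda_\rho$ for some $s$. Let $X=H_\varsigma\in C_\rho\setminus0$ be such a vector. The form $\varsigma$ vanishes on $\Lambda_\rho$ and at $X$, while $\varsigma(\theta_0)>0$. Hence $s=0$, contrary to (b). Thus, near $\rho$, $\alpha$ is uniformly convex in the directions of a cone $V$ as in (G). If $g\le\delta$ at two points $Z,Z'$ of a $V$-causal curve, then
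\[
0\le\alpha\big((Z+Z')/2\big)\le C\delta^2-c|Z-Z'|^2 .
\]
This proves (a).

For a scalar hyperbolic quadratic form the equivalence of (b) and (c) is classical \cite{H1,KN}. It remains to see that $C_\rho$ is the union of the propagation cones of the $q^S$. By duality $C_\rho$ is the closed convex hull of this union. The union is closed by compactness, so we must show that it is convex.

A form $\varsigma\neq0$ is non-negative on $\Gamma(q^S)$ if and only if $\varsigma(\theta_0)>0$ and $q^S\le0$ on $\ker\varsigma$. Let $0\ne\varsigma_i\ge0$ on $\Gamma(q^{S_i})$, $i=1,2$, and put $\varsigma=\varsigma_1+\varsigma_2$. Since the root intervals meet, a point where both $q^{S_i}$ are positive lies in $\pm(\Gamma(q^{S_1})\cap\Gamma(q^{S_2}))$. Hence $\min(q^{S_1},q^{S_2})\le0$ on $\ker\varsigma$. Yuan's lemma \cite{Y} states that if the minimum of two real quadratic forms is non-positive on a vector space, then so is some convex combination of them. This completes the proof.
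\end{proof}

\begin{rem}\label{rem:loc}
For \eqref{eq:wave} our assumption at infinity is no restriction in local questions. Replace $A$ by $\chi A+(1-\chi)|\xi'|^2I$, where $\chi\in C_0^\infty$ and $0\le\chi\le1$. Critical points remain only where $\chi=1$, and {\rm(G)} and uniformity persist there. This modification is understood in the examples.
\end{rem}

{\bf Example 2.1.} Let $B(x)$ be a Hermitian matrix with $\pa_tB>0$. In \eqref{eq:wave} suppose that $cB^2|\xi'|^2\le A\le CB^2|\xi'|^2$. The upper bound shows that $\Gamma_\rho$ is invariant under translations in $\xi'$, so that $dx'=0$ on $C_\rho$. If $V$ is close to $C_\rho$, the eigenvalues $\beta_i$ of $B$ increase at a positive rate along $V$-causal curves. Since $g\ge c\min|\beta_i|$, condition (G) holds. Here the set $\{\det B=0\}$ may be singular, and the critical points need not be uniform.

\medskip
{\bf Example 2.2.} Let $n=2$ and
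\[
p_\pm=\tau^2-\tfrac12\xi_1^2-\big(\xi_1\pm(x_1-t)\xi_2\big)^2 .
\]
Take a critical point with $|\xi_2|=1$, and put $y=(x_1-t)\xi_2$. Both symbols and ${\rm diag}(p_+,p_-)$ are uniform there, with $\Lambda_\rho=\{\tau=\xi_1=y=0\}$. Up to a factor, the only linear form which vanishes on $\Lambda_\rho$ and has its Hamilton vector in $\Lambda_\rho$ is $\varsigma=\tau+\xi_1$. On $\ker\varsigma$ the form $q_\pm=\frac12\xi_1^2-(\xi_1\pm y)^2$ takes positive values. So $p_+$ and $p_-$ are effectively hyperbolic, and hence strongly hyperbolic.

For the direct sum, $\tau\ge(\frac32\xi_1^2+y^2)^{1/2}$ on $\overline{\Gamma}_\rho$. Thus $\varsigma>0$ on $\overline\Gamma_\rho\setminus\Lambda_\rho$, which means that $H_\varsigma$ lies in the relative interior of $C_\rho$. By Theorem \ref{thm:nec}, ${\rm diag}(p_+,p_-)$ is not strongly hyperbolic.

\section{Multiplier and weight}
In this section (G) holds at $\rho$, and $e$ and $\Gamma'$ are as in Lemma \ref{lem:conv}. We shrink $V$ so that $dt\ge c|X|$ for $X\in V$. For $Z$ near $\rho$ and small $\theta\in\Gamma'\setminus0$ put
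\begin{gather*}
\gamma=|\theta|,\qquad \mu=(a+b)/2,\qquad d=|\tau-a|+|\tau-b|,\qquad r=d+\gamma,\\
\pi(Z,\theta)=e-i\pa_\theta e-\tfrac12\pa_\theta^2e,\qquad \cN(f)=|f|+r|\nabla f|+r^2 .
\end{gather*}
Note that $d=\max(g,2|\tau-\mu|)$. Moving $Z$ by $O(r)$ while keeping $r$ fixed changes $\cN(f)$ by a bounded factor, if $f$ is bounded in $C^2$.

\begin{lem}\label{lem:mult}
There are $c,C>0$ such that for each such $(Z,\theta)$ one can find $w\in\C$ with $|w-(\tau-\mu)|\le C\gamma$ and
\begin{equation}\label{eq:mult}
-\im(w\,\pi_v)\ge c\,\gamma\,\cN(e_v)\qquad\text{for all unit }v\in K .
\end{equation}
\end{lem}
\begin{proof}
Let $f$ range over the convex hull of the functions $e_v$, $|v|=1$. Write $f'$ for the derivative in the direction $\hat\theta=\theta/\gamma$. Then $f''\ge c$, and $f\le0$ on $\cG$. We have to bound from below
\[
I(w,f)=\gamma f'\,\re w+\big(\tfrac12\gamma^2f''-f\big)\,\im w .
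\]

\emph{Step 1.} By Lemma \ref{lem:conv}(ii), the line $Z+s\hat\theta$ meets one of the edges of $\cG$ at a point with $cd\le|s|\le Cd$. There $0\ge f(Z)+sf'(Z)+cs^2$. Hence, near $\rho$,
\begin{equation}\label{eq:ff}
f\le C|f'|^2-cd^2 .
\end{equation}
Apply \eqref{eq:ff} at the point at distance $s=|f'|+r$ from $Z$ in the direction of $\nabla f$. This gives $f+s|\nabla f|\le Cs^2$, and so
\begin{equation}\label{eq:grad}
|\nabla f|\le C\big(|f'|+r+|f|/r\big).
\end{equation}
If $s$ is not small, \eqref{eq:grad} is trivial.

Put $\Pi(f)=(rf',\frac12\gamma^2f''-f)\in\R^2$. By \eqref{eq:ff} its second component is at least $cr^2-C|f'|^2$. Distinguishing whether $|f'|/r$ is small or not, we get $r^2\le C|\Pi(f)|$. Then $|f|\le C|\Pi(f)|$, and \eqref{eq:grad} yields
\begin{equation}\label{eq:Pi}
|\Pi(f)|\ge c\,\cN(f).
\end{equation}

\emph{Step 2.} Apply (G) to a $V$-causal segment of length $Cr$ starting at $Z$. It contains a point where $g>r$. Since $a$ and $b$ are Lipschitz, $\cG$ contains a ball $B(Y,cr)$ with $|Y-Z|\le Cr$. From $f\le0$ on this ball and $f''\ge c$ we obtain $f(Y)\le-cr^2$ and $r|\nabla f(Y)|\le C|f(Y)|$. Therefore
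\begin{equation}\label{eq:Y}
C^{-1}\cN(f)\le-f(Y)\le C\cN(f).
\end{equation}
Both $\Pi(f)$ and $f(Y)$ are linear in $f$, so the points $-\Pi(f)/f(Y)$ form a convex subset of the plane. By \eqref{eq:Pi} and \eqref{eq:Y} its distance from $0$ is at least $c$. Thus there is a unit vector $\kappa$ with $\kappa\cdot\Pi(f)\ge c\cN(f)$ for all $f$. The number $w_0=r\kappa_1+i\gamma\kappa_2$ satisfies $I(w_0,f)\ge c\gamma\cN(f)$.

\emph{Step 3.} We adjust the real part. If $d\le\gamma$, take $w=w_0$. Let now $d\ge\gamma$.

Suppose that $|\tau-\mu|\le\ep d$ with a small constant $\ep$. Then $g=d$, and \eqref{eq:Y} holds with $Y=Z$. Hence $w=\tau-\mu+i\gamma$ works.

Suppose that $|\tau-\mu|>\ep d$. The line meets $\{\tau=\mu\}\subset\cG$ at a point $Z-s\hat\theta$, where $s/(\tau-\mu)$ is comparable to $1$. Convexity gives $f(Z)-sf'(Z)\le0$, so $I(s+i\gamma,f)\ge0$. For a small constant $\ep'$, the number $s+i\gamma+\ep'w_0$ therefore satisfies \eqref{eq:mult}. Multiplying it by a positive factor comparable to $1$, we make its real part equal to $\tau-\mu$.
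\end{proof}

\begin{lem}\label{lem:weight}
For small $\delta>0$ there is a smooth function $G$ such that, in a fixed neighborhood of $\rho$ and with constants independent of $\delta$,
\begin{gather*}
0\le G\le C\log(1/\delta),\qquad dG\ge0\ \text{ on }V,\\
\frac{c}{g+\delta}\le|\nabla G|\le\frac{C\log(1/\delta)}{\delta},\qquad |\nabla^{j+1}G|\le C_j\delta^{-j}|\nabla G| .
\end{gather*}
\end{lem}
\begin{proof}
Choose a ball $U'$ about $\rho$ so small that a $V$-causal curve with both ends in $U'$ stays in $U$. Put $\omega=(g+\delta)^{-1}$ on $U'$ and $\omega=0$ elsewhere. Let $G_0(Z)$ be the supremum of $\int\omega\,dt$ over all $V$-causal curves ending at $Z$. Splitting the range of $g$ dyadically and using (G), we get $G_0\le C\log(1/\delta)$.

Curves can be prolonged by segments. So $G_0$ is monotone along $V$, hence measurable, and for $X\in V$ the distribution $\pa_XG_0$ is a measure with $\pa_XG_0\ge dt(X)\,\omega$. Let $G=G_0*\chi_\delta$, where $\chi_\delta$ is a multiple of $e^{-\lr{Z/\delta}}$ with integral $1$. Since $|\nabla^j\chi_\delta|\le C_j\delta^{-j}\chi_\delta$ and $g$ is Lipschitz, near $\rho$ we have
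\[
|\nabla^j\pa_XG|\le C_j\delta^{-j}\pa_XG,\qquad \pa_XG\ge c\,dt(X)/(g+\delta),\qquad X\in V .
\]
The cone $V$ spans the whole space, and the lemma follows.
\end{proof}

\section{Microlocal energy estimates}
We assume that $p$ is effectively hyperbolic, and we fix $\nu$ with $|\nu-\nu_0|<c_0/2$. Put
\[
P_\lambda=e^{-\lambda\nu\cdot x}Pe^{\lambda\nu\cdot x}=P(x,D-i\lambda\nu),\qquad \|u\|_{s,\lambda}=\|(\lambda^2+|D|^2)^{s/2}u\|_{L^2}.
\]
We use the semiclassical Weyl calculus and wave front set on $\R^{1+n}$ (see \cite{Mar,Z}), with $h\to0$ along a sequence. Let $T$ be the isometric FBI transform with the standard Gaussian window. For a tempered family $u=u_h$, a point lies outside $\WF(u)$ if and only if $Tu=O(h^\infty)$ near it.

\begin{prop}\label{prop:holm}
Let $\lambda=\lambda(h)\ge0$ with $h\lambda\to0$, and let $u$ be tempered. Let $\rho\notin\WF(P_\lambda u)$ be a characteristic point with $\xi\ne0$, and let $\psi$ be a smooth real function with $-H_\psi(\rho)\in\Gamma_\rho$. Then $\rho$ is not a local minimum point of $\psi$ on $\WF(u)$.
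\end{prop}
\begin{proof}
Suppose that it is. Replacing $\psi$ by $\psi-\psi(\rho)+|Z-\rho|^2$, we have $\psi\ge|Z-\rho|^2$ on $\WF(u)$ near $\rho$. We first treat the case of a critical point.

\emph{Step 1: reduction.} Put $\eta=(0,h\lambda\nu)$. If a linear form $\ell\ne0$ is non-negative on $V$, it is positive on $C_\rho\setminus0$, and so $-H_\ell\in\Gamma_\rho$ by duality. Hence we can choose $\Gamma'$ so that it contains these vectors, the vector $(0,\nu)$, and $-H_\psi(Z)$ for $Z$ near $\rho$.

The symbol of $h^mP_\lambda$ is $p(Z-i\eta)+O(h)$, and its block $p_{22}$ is elliptic at $\rho$. Eliminate the second component of $u$ by a parametrix, and cut off microlocally. We may then assume that $u$ has values in $K$, is tempered in $L^2$, and satisfies $\mathcal Eu=O(h^\infty)$ near $\rho$. Here $\mathcal E$ has a symbol which is bounded with all its derivatives and equals $e(Z-i\eta)+O(h)$ near $\rho$. The affine factor of Lemma \ref{lem:conv} is included in $e$.

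\emph{Step 2: the weight.} Let $M$ and $L$ be large constants. Below, $c$ and $C$ do not depend on $M,L,h$, and $h$ is small depending on $M$ and $L$. With $\delta=(Mh)^{1/2}$ and $G$ from Lemma \ref{lem:weight}, put
\[
\Phi=MG+L\log(1/h)\,\psi,\qquad \theta(Z)=\eta-hH_\Phi(Z),\qquad Z^*=Z+h\nabla\Phi(Z).
\]
The vector $\theta$ is a sum of three elements of $\Gamma'$, and this cone contains no line. So $\gamma=|\theta|$ is comparable to the sum of their norms. Consequently $\gamma\to0$, $\gamma\ge c\delta^2/(g+\delta)$, and
\begin{equation}\label{eq:scales}
r\ge c\delta,\qquad \gamma r\ge cMh,\qquad h|\nabla^{j+1}\Phi|\le C_j\delta^{-j}\gamma\quad(j\ge0).
\end{equation}
The values of $r$ and of $\cN(e_v)$ at $Z$ and at $Z^*$ are comparable.

\emph{Step 3: the multiplier.} Take a standard partition of unity $\{\chi_i\}$, $\chi_i\ge0$, subordinate to balls $B(Z_i,\ep\delta)$. Let $w_i$ be given by Lemma \ref{lem:mult} at $(Z_i^*,\theta(Z_i))$. By \eqref{eq:scales}, on the $i$-th ball $\theta$ varies by at most $C\ep\gamma$ and $Z^*$ by at most $C\ep r$. So $\re\pi_v(Z^*,\theta)$ varies by at most $C\ep\cN(e_v)$, and $\im\pi_v(Z^*,\theta)$ by at most $C\ep\gamma\cN(e_v)/r$. Moreover $|w_i|\le Cr$ and $|\im w_i|\le C\gamma$. For a small constant $\ep$, the inequality \eqref{eq:mult} therefore holds with $w_i$ on the whole ball. Thus $w=\sum\chi_iw_i$ satisfies
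\begin{equation}\label{eq:gain}
-\im\big(w\,\pi_v(Z^*,\theta)\big)\ge c\gamma\,\cN(e_v),\qquad|v|=1 .
\end{equation}
Since $\mu$ is Lipschitz, neighboring $w_i$ differ by at most $C(\delta+\gamma)$. Hence
\begin{equation}\label{eq:w}
|w|\le Cr,\qquad|\nabla^jw|\le C_j\delta^{-j}(\delta+\gamma)\quad(j\ge1).
\end{equation}

\emph{Step 4: the energy identity.} Let $\chi\ge0$ be a cutoff with small support, equal to $1$ near $\rho$. Put $W=\chi we^{-2\Phi}$. This function is polynomially bounded in $1/h$. Each derivative of $w$ or $e^{-2\Phi}$ costs at most a factor $O(h^{-1/2}\log(1/h))$. By Lemma A in the Appendix,
\[
\int W\,(T\mathcal Eu,Tu)\,dZ=\int(\sigma Tu,Tu)\,dZ
\]
up to any prescribed power of $h$, and the left-hand side is $O(h^\infty)$.

Consider the expansion of $\sigma$. When all derivatives of $W$ fall on the exponential and only $\nabla\Phi$ appears, the operator $-h\mathcal D/2$ of Lemma A acts on the symbol of $\mathcal E$ as the derivative along $h\nabla\Phi+ihH_\Phi$. The terms of this kind of order at most two add up to $\chi we^{-2\Phi}(\pi(Z^*,\theta)+O(\gamma^3+h))$. The terms with at least three derivatives of $we^{-2\Phi}$ are $o(hr)e^{-2\Phi}$. Therefore
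\[
e^{2\Phi}\sigma_v=\chi\big(w\,\pi_v(Z^*,\theta)+R_v\big)+R'_v ,
\]
where $R'$ is bounded and supported in ${\rm supp}\,\nabla\chi$, and
\begin{align*}
|R_v|\le{}&Cr(h+\gamma^3)+Ch|\nabla w|\,(|\nabla e_v|+\gamma)\\
&+Ch^2\big(|\nabla^2w|+|\nabla w||\nabla\Phi|+r|\nabla^2\Phi|\big).
\end{align*}
The lower order terms of $P$ contribute only to $Crh$.

We have $h\le C\gamma r/M$ and $h/\delta=\delta/M\le Cr/M$. By \eqref{eq:scales} and \eqref{eq:w}, it follows that $h|\nabla w|\le C\gamma r/M$ and that the second line is at most $C\gamma r^2/M$. Also $r\gamma^3\le\gamma\cdot\gamma r^2$. Hence
\[
|R_v|\le C(M^{-1}+\gamma)\,\gamma\,\cN(e_v).
\]
Fix $M$ so large that \eqref{eq:gain} absorbs $R_v$. Since $\gamma r^2\ge h^2$ for small $h$, taking imaginary parts gives
\begin{equation}\label{eq:energy}
c\,h^2\int\chi e^{-2\Phi}|Tu|^2dZ\le C\int_{{\rm supp}\nabla\chi}e^{-2\Phi}|Tu|^2dZ+O(h^\infty).
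\end{equation}

If $\rho$ is not critical, take $G=0$ and $w=\pm1$. Then $-\im(w\pi_v)=\pm\pa_\theta e_v\ge c\gamma$, while $\gamma\ge ch\log(1/h)$ and $R_v=o(\gamma)$. So \eqref{eq:energy} holds again.

\emph{Step 5.} For a small $\ep_0>0$, the set $\{\psi\le2\ep_0\}\cap{\rm supp}\,\nabla\chi$ does not meet $\WF(u)$. So the right-hand side of \eqref{eq:energy} is $O(h^{4L\ep_0-C'})$, with $C'$ independent of $L$. On $\{\chi=1,\ \psi\le\ep_0\}$ we have $e^{-2\Phi}\ge h^{2L\ep_0+CM}$. Since $L$ is arbitrary, $Tu=O(h^\infty)$ in a fixed neighborhood of $\rho$. This contradicts $\rho\in\WF(u)$.
\end{proof}

Write $P=p_\infty(D)+R$, where $p_\infty$ is the symbol at infinity and $R$ has compactly supported coefficients. We use the following facts on hyperbolic polynomials \cite[Ch.~XII]{H2}. By \eqref{eq:c0}, the direction $\nu$ lies in the hyperbolicity cone of each $p_v(x,\cdot)$, and
\begin{equation}\label{eq:gard}
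|p_v(x,\xi-i\lambda\nu)|\ge p_v(x,\nu)\lambda^m .
\end{equation}
Moreover, $p_\infty(D)$ has a fundamental solution $E$ supported in $\{t\ge0\}$. For every $\lambda>0$, the bounded operator $E_\lambda=p_\infty(D-i\lambda\nu)^{-1}$ is convolution with $e^{-\lambda\nu\cdot x}E$.

\begin{lem}\label{lem:seq}
Let $1\le\lambda(h)\le1/h$. Suppose that $u=u_h$ is bounded in some $H^s$ and that $\|P_\lambda u\|_{j,\lambda}$ is bounded for every $j$. Then $\|\chi(h\lambda,hD)u\|_{L^2}=O(h^\infty)$ for every $\chi\in C_0^\infty(\R^{2+n}\setminus0)$.
\end{lem}
\begin{proof}
Passing to a subsequence, we may assume that $h\lambda\to\lambda_*$. We have
\[
u=E_\lambda P_\lambda u-E_\lambda R_\lambda u .
\]
Since $R$ has compact support, it suffices to show that $\WF(u)$ contains no point with $(\lambda_*,\xi)\ne0$. If $\lambda_*>0$, this follows from the ellipticity \eqref{eq:gard}.

Let $\lambda_*=0$. The first term above has no wave front set in $\xi\ne0$, and the second is supported in a half-space $\{t\ge-t_0\}$. If $\WF(u)\cap\{\xi\ne0\}$ is not empty, the function
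\[
\psi=t+\ep\lr{x'}+\ep\lr{\log|\xi|}
\]
therefore attains its minimum on this set, at a point $\rho$. The point $\rho$ is characteristic. By \eqref{eq:c0} and homogeneity, $-H_\psi(\rho)\in\Gamma_\rho$ if $\ep$ is small, independently of $\rho$. This contradicts Proposition \ref{prop:holm}.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be symmetric hyperbolic and effectively hyperbolic. Then $p$ is strongly hyperbolic. More precisely, let $P$ have principal symbol $p$ and let $|\nu-\nu_0|<c_0/2$. There are $j$ and $\lambda_0$ such that
\begin{equation}\label{eq:carl}
\|u\|_{L^2}\le\|P_\lambda u\|_{j,\lambda},\qquad u\in H^\infty,\quad\lambda\ge\lambda_0 .
\end{equation}
For $f\in C_0^\infty$, the solution of $Pu=f$ is supported in $\{\nu\cdot x\ge\min_{y\in{\rm supp}f}\nu\cdot y\}$.
\end{thm}
\begin{proof}
If \eqref{eq:carl} fails, there are $\lambda_j\ge j$ and $u_j$ with $\|u_j\|=1$ and $\|P_{\lambda_j}u_j\|_{j,\lambda_j}\le1$. Use a dyadic partition of unity in $(\lambda_j^2+|\xi|^2)^{1/2}/\lambda_j$. We find a fixed $\chi$ and numbers $h=h_j=2^{-l_j}/\lambda_j$, $l_j\ge0$, such that $\|\chi(h\lambda_j,hD)u_j\|^2\ge2^{-l_j-1}\ge h/2$. This contradicts Lemma \ref{lem:seq}.

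The adjoint $P^*$ has principal symbol $p$, and the hypotheses are invariant under $x\mapsto-x$. Hence \eqref{eq:carl} also holds for $(P_\lambda)^*$. Let $f\in C_0^\infty$, take $\nu=\nu_0$ and fix a large $\lambda$. By duality there is $\tilde u\in H^{-\infty}$ with $P_\lambda\tilde u=e^{-\lambda t}f$. Lemma \ref{lem:seq}, with $\lambda$ and $\tilde u$ fixed, gives $\tilde u\in H^\infty$.

The function $u=e^{\lambda t}\tilde u$ solves $Pu=f$. Also $u=E*(f-Ru)$ with $f-Ru\in C_0^\infty$. Thus $e^{-\lambda\nu\cdot x}u\in H^\infty$ for all $\lambda>0$ and all admissible $\nu$. Applying \eqref{eq:carl} and letting $\lambda\to\infty$, we obtain the assertion on the support.

Finally, let $u$ vanish for large negative $t$, and let $Pu=0$ in $t<s$. For $\phi\in C_0^\infty(\{t<s\})$ solve $P^*v=\phi$ backwards in time. By the support property, ${\rm supp}\,v\cap{\rm supp}\,u$ is a compact subset of $\{t<s\}$. Hence $(u,\phi)=(Pu,v)=0$.
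\end{proof}

\section{A necessary condition}
Let $\rho$ be a uniform critical point. We may assume that $\bar x=0$. We write $\Gamma=\Gamma_\rho$ and $\Lambda=\Lambda_\rho$, and let $|Z|$ be a norm on the quotient by $\Lambda$.

\begin{lem}\label{lem:ridge}
For $\theta\in\Gamma$ and real $Z$ we have, locally uniformly in $\theta$,
\[
\big\|q(\theta)^{1/2}q(\theta+iZ)^{-1}q(\theta)^{1/2}\big\|\le(1+c|Z|^2)^{-1/2}.
\]
\end{lem}
\begin{proof}
Let $s_1,s_2$ be the real roots of $s\mapsto q_v(Z-s\theta)$. Then
\[
|q_v(\theta+iZ)|^2=q_v(\theta)^2(1+s_1^2)(1+s_2^2).
\]
The quadratic form $s_1^2+s_2^2$ in $Z$ vanishes only on the null space $\Lambda$ of $q_v$. So it is at least $c|Z|^2$, uniformly for $|v|=1$. This bounds the numerical range of $q(\theta)^{-1/2}q(\theta+iZ)q(\theta)^{-1/2}$ away from $0$ by $(1+c|Z|^2)^{1/2}$.
\end{proof}

\begin{thm}\label{thm:nec}
Suppose that, at a uniform critical point, $\Lambda_\rho$ meets the relative interior of $C_\rho$. Then $p\otimes I_k$, where $k=\dim\ker p(\rho)$, is not strongly hyperbolic. If $q$ is diagonal, or if $k=2$ and $q$ is real symmetric, then $p$ itself is not strongly hyperbolic.
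\end{thm}
\begin{proof}
Let $\hat q$ be $q\otimes I_k$ in the first case and $q$ in the other two. There is a vector $v$ with
\[
(\hat q^{-1}v,v)=\tr q^{-1}=:\phi
\]
at all complex points where $q$ is invertible. Take respectively $v=\sum_i e_i\otimes e_i$ for an orthonormal basis $(e_i)$ of $K$, $v=(1,\dots,1)$, and $v=(1,i)$.

\emph{Step 1: coordinates.} By hypothesis there is a form $\varsigma=\tau+\beta t+\ell(x',\xi')$ with $H_\varsigma\in\Lambda$, which vanishes on $\Lambda$ and is positive on $\overline\Gamma\setminus\Lambda$. Conjugation by $e^{-i\beta t^2/2}e^{-it\ell^w}$ turns $\varsigma$ into $\tau$ and fixes $t$. So we may assume that $\varsigma=\tau$, and then $q$ does not depend on $t$. After a linear symplectic change of $(x',\xi')$ we have $x'=(y_1,y_2,y_3)$ and
\[
q=q(\tau,z),\qquad z=(y_1,\eta_1,\eta_2)\in\R^{n_0},\qquad\Lambda=\{\tau=0,\ z=0\}.
\]
The corresponding operators preserve the algebra of differential operators with polynomial coefficients. They also preserve the space of functions which are Schwartz on every half-space $\{t\le s\}$. The set $\Omega=\{\theta:(1,\theta)\in\Gamma\}$ is open, convex and bounded, and it contains $0$.

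\emph{Step 2: an integral.} The function $\phi(1,\cdot)$ is positive on $\Omega$ and tends to $+\infty$ at $\pa\Omega$. Let $\theta_*$ be a minimum point. Lemma \ref{lem:ridge} gives
\begin{equation}\label{eq:ridge}
|\phi(1,\theta+iz)|\le\phi(1,\theta)(1+c|z|^2)^{-1/2},\qquad\theta\in\Omega .
\end{equation}
For $j>n_0$ we may therefore shift the contour:
\[
I_j:=\int\phi(1,iz)^jdz=\int\phi(1,\theta_*+iz)^jdz .
\]
The Hessian of $\phi(1,\cdot)$ at the critical point $\theta_*$ is real, and by \eqref{eq:ridge} it is positive definite. Substitute $z=z'/\sqrt j$. By \eqref{eq:ridge} and dominated convergence, $j^{n_0/2}\phi(1,\theta_*)^{-j}I_j$ has a positive limit. Fix $j>n_0$ with $I_j\ne0$.

\emph{Step 3: an eigenvalue.} Let $\cQ(\tau,\eta_2)=\hat q^w(\tau,y_1,D_{y_1},\eta_2)$, where $\im\tau=-R<0$. By Lemma \ref{lem:ridge} at $\theta_0$ and homogeneity,
\[
|q(\tau,z)^{-1}|\le C\omega,\qquad\omega=R^{-1}(|\tau|+|z|)^{-1}.
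\]
Hence $q^{-1}\in S(\omega,|dz|^2/R^2)$ uniformly, and the Weyl products of $q$ and $q^{-1}$ are $I+O(R^{-2})$ in $S(1,|dz|^2/R^2)$. For $R>R_0$, Beals's theorem shows that $\cQ$ has an inverse, with symbol $\hat q^{-1}+O(R^{-2}\omega)$ in $S(\omega,|dz|^2/R^2)$. This inverse is compact and gains one order in the Sobolev scale of the harmonic oscillator.

Let $\mathcal K=v^*\cQ^{-1}v$. Then $\mathcal K^j$ is of trace class. Since $q(-i,z)=-q(1,iz)$, we have
\[
\int{\rm Tr}\,\mathcal K(-iR,\eta_2)^j\,d\eta_2=c\,(-1)^jR^{n_0-2j}\big(I_j+O(R^{-2})\big),\qquad c>0 .
\]
This is not zero for large $R$. By Lidskii's theorem, $\mathcal K$ has an eigenvalue $\kappa\ne0$ at some point $(\tau_*,\eta_*)$ with $\im\tau_*<-R_0$ and $\eta_*$ real. With $B=-\kappa^{-1}vv^*$, the operator $\cQ(\tau_*,\eta_*)+B$ is not injective.

The operator $I+\cQ^{-1}B$ is invertible for large $R$. By the analytic Fredholm theorem, $(\cQ(\tau,\eta_*)+B)^{-1}$ is meromorphic in $\im\tau<-R_0$, and it has a pole at $\tau_*$. Choose a small circle $\mathcal C$ about $\tau_*$ and a small ball $\mathcal B$ about $\eta_*$. On $\mathcal C\times\mathcal B$ the inverse $(\cQ+B)^{-1}$ exists, acts on the Schwartz space, and is smooth in the parameters.

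Let $\mathcal F$ be the space of functions
\[
U=\oint_{\mathcal C}\int e^{it\tau+iy_2\cdot\eta_2}F(\tau,\eta_2,y_1,y_3)\,d\eta_2\,d\tau,\qquad F\in C_0^\infty(\mathcal C\times\mathcal B;\mathcal S).
\]
Since $\im\tau<0$ on $\mathcal C$, they are Schwartz on every half-space $\{t\le s\}$. Integration by parts shows that $\mathcal F$ is stable under differential operators with polynomial coefficients. Clearly $\hat q^w+B$ maps $\mathcal F$ onto itself.

Take $F=(\cQ+B)^{-1}\tau^lF_0$, with $F_0$ independent of $\tau$. Then $(\hat q^w+B)U=0$ by Cauchy's theorem. Because of the pole, $U\ne0$ for suitable $l$ and $F_0$. After a translation in $t$, we obtain $U_0\in\mathcal F$ with $(\hat q^w+B)U_0=0$ which does not vanish identically in $t<0$.

\emph{Step 4: asymptotic solutions.} We return to the original coordinates. Substitute $u=e^{ix\cdot\bar\xi/\ep^2}U(x/\ep)$ in $\ep^{2m}Pu$ and expand in powers of $\ep$. This gives a formal series of differential operators with polynomial coefficients, whose first term is the principal symbol at $\rho$. The block complementary to the kernel is formally invertible. Eliminating it leaves
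\[
\ep^2(\hat q^w+B_0)+\ep^3E_3+\ep^4E_4+\cdots ,
\]
where $B_0$ is a constant matrix. Adding to $P$ an operator of order $m-1$ adds to $B_0$ the compression to the kernel of its symbol at $\rho$. So we can choose the lower order terms so that $B_0=B$.

By Step 3 we can solve successively in $\mathcal F$ for a formal solution $\sum\ep^lU_l$ beginning with $U_0$. Truncate it at a high order, and multiply the corresponding function $u$ by a cutoff equal to $1$ near $x=0$. For any $J$ we obtain functions $u_\ep$, supported in a fixed ball, such that
\begin{equation}\label{eq:quasi}
\sup_{t\le0}|u_\ep|\ge c>0,\qquad\|Pu_\ep\|_{C^J(t\le0)}\to0\quad(\ep\to0).
\end{equation}

Suppose that the Cauchy problem is well posed. By the closed graph theorem, $\sup|u|\le C\|f\|_{C^J}$ on this ball for some $J$, whenever $u$ is the solution for an $f$ supported in a fixed larger ball. Let $f$ be a Seeley extension of $Pu_\ep|_{t\le0}$. By uniqueness the solution equals $u_\ep$ in $t\le0$. Hence $\sup_{t\le0}|u_\ep|\le C\|Pu_\ep\|_{C^J(t\le0)}$, contrary to \eqref{eq:quasi}.
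\end{proof}

\begin{cor}\label{cor:iff}
Let $p_\kappa=\tau^2I-\kappa A(x,\xi')$ with $A=A^*\ge0$. Assume that $A>0$ for $\xi'\neq0$ and large $|x|$, and that all critical points of $p_1$ are uniform. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] at every critical point of $p_1$ and for every density matrix $S$, the fundamental matrix of $\tr(Se)$ has non-zero real eigenvalues;
\item[\rm(ii)] there is $\ep>0$ such that $p_\kappa\otimes I_l$ is strongly hyperbolic for $|\kappa-1|<\ep$ and all $l\ge1$.
\end{itemize}
If $A$ is diagonal, or real with kernels of dimension at most two, it suffices to take $l=1$ in {\rm(ii)}.
\end{cor}
\begin{proof}
Assume (i). By Proposition \ref{prop:unif}, (G) holds for $p_1$ at each critical point $\rho$. By uniformity, $e$ vanishes at every nearby critical point $\rho'$. The hyperbolicity cone of $p_\kappa$ at $\rho'$ is thus a component of the set where the Hessian of the reduced symbol is positive definite. It contains any given compact subset of $\Gamma_\rho$ when $(\rho',\kappa)$ is close to $(\rho,1)$. The gap of $p_\kappa$ is $\sqrt\kappa\,g$, so (G) holds at $\rho'$ with the same $V$. Tensoring with $I_l$ changes neither the gap nor the cones. Compactness and Theorem \ref{thm:main} give (ii).

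If (i) fails, there is $0\ne H_\varsigma\in C_\rho\cap\Lambda_\rho$. Write $q=\tau^2I-A_\rho$, where $A_\rho\ge0$. The closed hyperbolicity cone of $p_\kappa$ is
\[
\overline\Gamma_\kappa=\{\tau\ge(\kappa\|A_\rho\|)^{1/2}\},
\]
and $\Lambda_\rho$ does not depend on $\kappa$. Let $\kappa>1$ and $\theta\in\overline\Gamma_\kappa\setminus\Lambda_\rho$. Then $\theta-s\theta_0\in\overline\Gamma_1$ for some $s>0$, and so $\varsigma(\theta)>0$. Thus Theorem \ref{thm:nec} applies to $p_\kappa$ for every $\kappa>1$.
\end{proof}

\section*{Appendix}
We prove the composition formula used in Section 4, which is a variant of those in \cite{CF,Mar}. On functions of two points $Z_1,Z_2$ of phase space put
\[
\mathcal D=\nabla_1\cdot\nabla_2+i\mathcal P,\qquad\mathcal P=\pa_{\xi_1}\cdot\pa_{x_2}-\pa_{x_1}\cdot\pa_{\xi_2},
\]
and let $\Delta_1,\Delta_2$ be the two Laplacians.

\begin{lemA}
Let $W$ be a scalar function with fixed compact support such that $|\nabla^jW|\le C_jh^{-s-2j/3}$ for some $s$. Let $b$ be a matrix symbol, bounded with all its derivatives uniformly in $h$. For every $J'$ there is $J$ such that $T^*WT\,\Op^w_h(b)=T^*\sigma T+O(h^{J'})$ in $L^2$, where
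\[
\sigma(Z)=\sum_{j+l<J}\frac1{j!\,l!}\Big(-\frac h2\mathcal D\Big)^j\Big(-\frac h4\Delta_2\Big)^lW(Z_1)b(Z_2)\Big|_{Z_1=Z_2=Z}.
\]
\end{lemA}
\begin{proof}
The Weyl symbol of $T^*WT$ is $\tilde W=e^{h\Delta/4}W$. The Weyl product of $\tilde W$ and $b$ has the expansion $e^{h\mathcal P/2i}(\tilde W\otimes b)$, restricted to the diagonal.

Put $\mathcal A=\frac h2\nabla_1\cdot\nabla_2+\frac h4\Delta_2$. For a product of two functions, $e^{h\Delta/4}(f_1f_2)$ is the restriction to the diagonal of $e^{h\Delta_1/4+\mathcal A}(f_1\otimes f_2)$. For $0\le\vartheta\le1$, the operator $e^{h\Delta_1/4+\vartheta\mathcal A}$ is convolution with a probability measure. So Taylor's formula in $\vartheta$ has remainders controlled by supremum norms. Each application of $\mathcal A$ or $h\mathcal P$ gains at least $h^{1/3}$, and
\[
\mathcal A-\frac h2\mathcal D-\frac h4\Delta_2=\frac h{2i}\mathcal P .
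\]
Hence $e^{h\Delta/4}\sigma$ and the Weyl product have the same expansion up to order $J$. Any fixed number of derivatives of their difference are $O(h^{J/3-C})$, with $C$ independent of $J$. The Calder\'on--Vaillancourt theorem completes the proof.
\end{proof}

\end{document}
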